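\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Chain}{\mathsf{Chain}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tA}{\widetilde{A}}

\title{General Matroid Intersection is not in Catalytic Logspace,\\ and $\NC^2\subseteq\CL$ does not Algebrize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A catalytic machine has a small work tape and a large full memory, which it may use but must restore. Agarwala, Alekseev and Vinciguerra showed that catalytic logspace ($\CL$) contains linear matroid intersection, and asked how much further the class reaches. The central open case is whether it contains $\NC^2$.

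\medskip\noindent
We prove lower bounds on the work space of catalytic algorithms that access their input through an oracle. They assume no bound on the running time, and they hold even if the algorithm can evaluate a low-degree extension of the oracle for free.

\medskip\noindent
First, intersecting two matroids on $n$ elements, given by rank oracles, requires work space $\Omega(n^{1/6})$. Second, composing $h$ functions on $b$ bits requires work space $\Theta(h\log b)$ whenever $\omega(1)\le h\le b^{1-\Omega(1)}$, so the Cook--Mertz algorithm is optimal in this model. It follows that neither $\NC^2\subseteq\CL$ nor $\PP\subseteq\CL$ has an algebrizing proof. It also follows that the exponent $1/2$ in Williams' simulation of time by space is optimal for black-box algebraic simulations, even catalytic ones.
\end{abstract}

\section{Introduction}

\subsection{Catalytic Computing}

In the model of Buhrman, Cleve, Kouck\'y, Loff and Speelman~\cite{BCKLS}, a space-bounded machine borrows a second tape holding an arbitrary string, and has to return that tape unchanged. With logarithmic work space and a polynomially long borrowed tape one obtains the class $\CL$. They proved that
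\[\TC^1\subseteq\CL\subseteq\mathsf{ZPP}.\]
The first inclusion has not been raised to $\NC^2$. Doing so is the first of two basic questions recalled in~\cite{AAV}, and it is the motivation for the work on register programs beyond logarithmic depth in~\cite{AFMSV}. Whether $\PP\subseteq\CL$ is open as well.

There is little formal evidence on why these questions are hard. Oracles are known that make $\CL$ very strong, equal to $\mathsf{PSPACE}$~\cite{BCKLS} or to $\mathsf{EXP}$~\cite{CLMP}. An oracle that makes $\CL$ weak would say little on its own, because the main catalytic techniques are algebraic and do not relativize.

\subsection{Matroid Intersection}

Given two matroids on one ground set, matroid intersection asks for a largest set that is independent in both. It can be solved in polynomial time for arbitrary matroids, using only an oracle for each of them (see~\cite[Chapter 41]{Sch}).

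Agarwala and Mertz~\cite{AM} placed the special case of bipartite matching in $\CL$. Agarwala, Alekseev and Vinciguerra~\cite{AAV} did the same for matroids given by matrices, and Chakraborty et al.~\cite{CDKMS} for matching in general graphs. Bipartite matching has since been placed in $\NC$~\cite{CGGRT}; see also~\cite{KS}.

Several steps of the algorithm in~\cite{AAV} use only oracle access to the matroids. The matrices are needed for extracting an isolated solution. One may ask whether they can be avoided there too. General matroid intersection is known to need polynomially many rounds of parallel queries~\cite{KUW,CCK}. This does not answer the question, since a catalytic machine is sequential and can keep a great deal of intermediate data on the borrowed tape.

\subsection{Low-Degree Extensions}

The most general known way to compose functions catalytically is due to Cook and Mertz~\cite{CM}, in a line of work that goes back to Ben-Or and Cleve~\cite{BC}. A Boolean function is replaced by a polynomial that extends it. The polynomial is evaluated at several points masked by the borrowed data, and interpolation removes the mask. For functions on $b$ bits this costs $O(\log b)$ work space per level of composition. Williams~\cite{Wil} used this procedure to simulate time $t$ in space $O(\sqrt{t\log t})$.

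The procedure needs nothing from a function except evaluations of its extension. Aaronson and Wigderson~\cite{AW} formalized arguments of this kind. An inclusion $\mathcal C\subseteq\mathcal D$ \emph{algebrizes} if $\mathcal C^A\subseteq\mathcal D^{\tA}$ for every oracle $A$ and every low-degree extension $\tA$ of $A$. We prove our lower bounds against machines with access to $\tA$.

\subsection{Our Results}

None of the following bounds restricts the running time. The length of the catalytic tape matters only in that its head position counts as work space.

\begin{theorem}\label{thm:mi}
A catalytic algorithm that decides whether two matroids on $n$ elements have a common independent set of a given size, using their rank oracles, needs work space $\Omega(n^{1/6})$. This holds even if the algorithm is given an extension of the oracles of degree at most $3$ in each variable, and even if both matroids are promised to be linear.
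\end{theorem}

So the theorem of~\cite{AAV} depends on being handed the matrices. Their existence is not enough.

Our second result concerns composition. In the problem $\Chain_{b,h}$ an oracle holds functions $f_1,\dots,f_h\colon\{0,1\}^b\to\{0,1\}^b$, and the task is to output the first bit of $f_h(\cdots f_1(0^b)\cdots)$.

\begin{theorem}\label{thm:chain}
Let $h\ge3$, and let $s\ge\log(4h^2b)$ be an integer. Suppose that a catalytic algorithm with work space $s$ solves $\Chain_{b,h}$ when given either
\begin{enumerate}
\item[(i)] an arbitrary extension of degree at most $2$ in each variable, over all finite fields, or
\item[(ii)] the multilinear extension, over all fields $\F_{2^e}$ with $e\le2^s$.
\end{enumerate}
Then
\[s>b/8\qquad\text{or}\qquad s\ge(h-2)\log\Big\lfloor\frac b{4s}\Big\rfloor-1.\]
\end{theorem}

The Cook--Mertz procedure solves the problem in work space $O(h\log b)$, and direct evaluation solves it in work space $O(b+\log h)$. The optimal work space is therefore $\Theta(h\log b)$ for $\omega(1)\le h\le b^{1-\Omega(1)}$, and $\Theta(b)$ for $b\le h\le\mathrm{poly}(b)$. In particular, with logarithmic work space a catalytic machine can compose a constant number of black-box polynomials, and no more.

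\begin{corollary}\label{cor:alg}
There are an oracle $A$ and an extension $\tA$ of degree at most $2$ in each variable such that $(\NC^2)^A\not\subseteq\CL^{\tA}$ and $\PP^A\not\subseteq\CL^{\tA}$.
\end{corollary}

Here an oracle gate of fan-in $n$ counts as depth $\log n$, following Wilson~\cite{Wilson}.

Now take $b=h=\sqrt t$. The chain can be followed in time $O(t)$ by a machine that pays $O(b)$ steps for each evaluation of an $f_i$. By Theorem~\ref{thm:chain}(ii), simulating it takes work space $\Omega(\sqrt t)$. Thus a simulation that sees each block of $\sqrt t$ steps only through its multilinear extension cannot improve the exponent in~\cite{Wil}. This remains so if the extension is free to evaluate and catalytic memory is available.

\paragraph{Scope.}
These are black-box results. We do not decide whether $\NC^2\subseteq\CL$, and we do not settle the question of~\cite{AAV} on exact linear matroid intersection. The proof of $\TC^1\subseteq\CL$ uses special algebraic structure of threshold gates, and arguments that use such structure are not ruled out. What we rule out is an argument that knows only that the gates are low-degree polynomials. Other recent work on the resources of catalytic algorithms includes~\cite{OSW,Vin}; we do not know of an earlier lower bound on catalytic work space against algebraic oracles.

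\subsection{Proof Overview}

Consider the chain, and let $z_j$ be its $j$-th intermediate value. Runs that start from different catalytic tapes never meet. On a random tape, therefore, the machine is almost always in a typical configuration, and a typical configuration knows nothing about $z_j$. This is the counting behind $\CL\subseteq\mathsf{ZPP}$~\cite{BCKLS}.

It does not yet give a lower bound, since the Cook--Mertz algorithm also never holds $z_j$. Each of its queries is independent of $z_j$, and yet its queries together determine $f_{j+1}(z_j)$. We show that this can only happen at a price, in three steps.
\begin{enumerate}
\item Start anywhere in a run, and stop when the queries made \emph{since that moment} first reveal something about $z_j$. Call these queries a batch. They were all chosen without knowledge of $z_j$.
\item For a single batch there is thus a multilinear polynomial that vanishes on its queries and not at $z_j$. This polynomial needs only $O(s)$ of the variables. Using disjoint sets of variables, we can multiply the polynomials of $q\approx b/s$ batches without raising any individual degree. The product lets us change $f_{j+1}(z_j)$ while keeping all their answers fixed.
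\item So learning $z_{j+1}$ takes more than $q$ batches, and $z_j$ has to be learned afresh in all but the last of them. The run has length about $q^h$. But the average run has length at most $2^s$.
\end{enumerate}
The same argument applies whenever information is hidden in layers, each of which locates the next. For matroid intersection we use a layered instance adapted from Chakrabarty, Chen and Khanna~\cite{CCK}. The idea of hiding Boolean values behind a random extension is from~\cite{AW}. Our contribution is the decomposition into batches and the recursion it yields.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:batch} proves the recursion on batches, and Section~\ref{sec:lift} turns it into a lower bound for every layered problem. Section~\ref{sec:chain} proves Theorem~\ref{thm:chain}, and Section~\ref{sec:mi} proves Theorem~\ref{thm:mi}. The Appendix contains the matching upper bound and the diagonalization for Corollary~\ref{cor:alg}.

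\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. For a vector $y$ and a set $J$ of coordinates, $y_J$ is the restriction of $y$ to $J$.

\subsection{Catalytic Computation}

\begin{definition}[Extensions]
A \emph{degree-$D$ extension} $\tA$ of $A\colon\{0,1\}^n\to\{0,1\}$ consists of one polynomial $\tA_\F$ for each finite field $\F$. It has degree at most $D$ in each variable and agrees with $A$ on $\{0,1\}^n$. A \emph{query} is a pair $(\F,y)$ with $y\in\F^n$, and its answer is $\tA_\F(y)$.
\end{definition}

A catalytic oracle machine is deterministic. It has a work tape, a catalytic tape of length $c$, and a write-only query tape that is erased after each query. It writes a query and a bit position, and receives that bit of the answer. For every initial content $\tau\in\{0,1\}^c$ of the catalytic tape, it must halt with the correct output and with $\tau$ restored.

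Its \emph{work space} $s$ is the number of bits needed to describe a configuration, apart from the query tape and the content of the catalytic tape. The class $\CL^{\tA}$ is given by $s=O(\log n)$ and $c=\mathrm{poly}(n)$ on inputs of length $n$.

We prove our bounds for a stronger, nonuniform model. It is the oracle version of the catalytic branching programs of Girard, Kouck\'y and McKenzie~\cite{GKM}.

\begin{definition}[Programs]
A \emph{program} is a finite directed graph with $\sigma\ge1$ start nodes. Each node is either a sink labelled with an output, or is labelled with a query and has one outgoing edge for each possible answer. Given $\tA$, every node begins a unique path, and the paths from the start nodes are the \emph{runs}.

The program is \emph{catalytic on $\tA$} if all runs end in sinks and are pairwise node-disjoint. It has \emph{amortized size} $W$, a positive integer, if it has at most $W\sigma$ nodes. It \emph{computes} $\Phi$ from degree-$D$ extensions if, for every $A$ in the domain of $\Phi$ and every degree-$D$ extension $\tA$, it is catalytic on $\tA$ and every run outputs $\Phi(A)$.
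\end{definition}

\begin{lemma}\label{lem:machine}
On a fixed input, a catalytic oracle machine with work space $s$ is simulated by a program of amortized size $2^s$.
\end{lemma}
\begin{proof}
The nodes are the configurations with an empty query tape. There are at most $2^{s+c}$ of them, and $2^c$ are initial. Each node determines either the next query or the output. If the machine would run forever without a query, make the node a sink. Two runs that shared a node would end with the same catalytic tape, so they would have started with the same tape.
\end{proof}

A program mentions only finitely many fields. From now on, ``every field'' refers to those.

\subsection{Matroids}

The \emph{rank oracle} of a pair of matroids $M_1,M_2$ on a ground set $E$ is the Boolean function that maps $(a,X,k)$ to $1$ if and only if $\rk_{M_a}(X)\ge k$. The set $X$ is given by its indicator vector. This oracle includes the membership oracles of both matroids.

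We use two standard facts~\cite{Sch}. The dual matroid satisfies
\[\rk_{M^*}(Y)=|Y|+\rk_M(E\setminus Y)-\rk_M(E).\]
By Edmonds' theorem, the largest size of a common independent set of $M_1$ and $M_2$ is
\[\min_{X\subseteq E}\big(\rk_{M_1}(X)+\rk_{M_2}(E\setminus X)\big).\]

\subsection{Polynomials}

For $u\in\{0,1\}^n$, let $\delta_u$ be the multilinear polynomial that is $1$ at $u$ and $0$ on the rest of the cube. For a set $Q$ of queries, let $Q_\F$ be the set of points that it queries over $\F$.

For $J\subseteq[n]$, let $\Sp_J(Q)$ be the set of all $w\in\{0,1\}^J$ with the following property: for some field $\F$, every multilinear polynomial over $\F$ in the variables $J$ that vanishes on $Q_\F$ also vanishes at $w$. This set grows with $Q$, and $\Sp_J(\emptyset)=\emptyset$. The next lemma is a variant of a lemma of~\cite{AW}.

\begin{lemma}\label{lem:span}
$|\Sp_J(Q)|\le|Q|$.
\end{lemma}
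\begin{proof}
Fix $\F$, and view evaluations as linear functionals on the multilinear polynomials in the variables $J$. The field $\F$ contributes $w$ exactly when evaluation at $w$ lies in the span of the evaluations at $Q_\F$. Evaluations at distinct Boolean points are linearly independent, so $\F$ contributes at most $|Q_\F|$ points. Sum over the fields.
\end{proof}

\section{Batches Force Long Runs}\label{sec:batch}

Fix a program of amortized size $W$ and put $T=2W$. Let $\tA$ be a random oracle such that the program is catalytic on every outcome. Fix integers $\ell,q\ge1$.

Suppose that, for each outcome of the underlying randomness, two kinds of properties of query sets are given.
\begin{itemize}
\item For $j\in[\ell]$, a set may \emph{reach level $j$}. This passes to supersets, and the empty set does not reach any level.
\item For $j<\ell$ and $i\in[q]$, a set may be \emph{$(j,i)$-safe}. This passes to subsets, and the empty set is always safe.
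\end{itemize}

\begin{definition}[Batches]
Let $v$ be any node. Follow the path from $v$, collecting its queries. Stop as soon as the collected set reaches level $j$, or $T$ queries have been made, or a sink is met. The collected set is the \emph{batch} $B_j(v)$.

The \emph{record} of the batch lists its queries in order, together with their answers. If the batch reaches level $j$, the answer to the last query is omitted.
\end{definition}

The record determines the batch, and the queries whose answers it lists do not reach level $j$. If the property of reaching level $j$ is held fixed, then a possible record occurs exactly when the oracle agrees with its listed answers.

\begin{lemma}\label{lem:batch}
Assume the following.
\begin{enumerate}
\item[(a)] In every outcome, the queries of every run reach level $\ell$.
\item[(b)] In every outcome and for every $j<\ell$, if $Q_i$ is $(j,i)$-safe for each $i\in[q]$, then $Q_1\cup\dots\cup Q_q$ does not reach level $j+1$.
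\item[(c)] For every node $v$ and every $j<\ell$, with probability at least $1-\eta$ the batch $B_j(v)$ is $(j,i)$-safe for all $i$.
\end{enumerate}
If $2\ell W\eta\le1$, then $q^{\ell-1}\le2W$.
\end{lemma}
\begin{proof}
Call $v$ \emph{bad} if some $B_j(v)$ is not $(j,i)$-safe for some $i$. By (c), the expected number of bad nodes is at most $W\sigma\ell\eta\le\sigma/2$. Fix an outcome with at most $\sigma/2$ bad nodes. The runs are disjoint, so at most $\sigma/2$ of them contain a bad node.

A run does not repeat a node, and there are at most $W\sigma$ nodes. So fewer than $\sigma/2$ runs make more than $T$ queries. Hence some run makes at most $T$ queries and contains no bad node. Fix such a run.

We claim that every segment of consecutive queries of this run that reaches level $j$ has length at least $q^{j-1}$. For $j=1$ this says that the segment is nonempty.

Let $I$ be a segment that reaches level $j+1$. Cut off the shortest prefix of $I$ that reaches level $j$, and repeat on what remains. This divides $I$ into pieces, all of which reach level $j$ except possibly the last. A piece that starts at $v$ has length at most $T$, and no proper prefix of it reaches level $j$. It is therefore contained in $B_j(v)$, and so it is $(j,i)$-safe for every $i$.

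If there were at most $q$ pieces, (b) would show that $I$ does not reach level $j+1$. So there are at least $q+1$ pieces, and at least $q$ of them reach level $j$. By induction $I$ has length at least $q^j$, which proves the claim.

By (a), the claim applies to the whole run with $j=\ell$. Thus $q^{\ell-1}\le T$.
\end{proof}

\section{A Lower Bound for Layered Problems}\label{sec:lift}

\begin{definition}[Layered instances]\label{def:layer}
Let $\Phi$ be a function on a set of oracles $\{0,1\}^n\to\{0,1\}$, and let $h\ge3$. A \emph{layered instance} of depth $h$ consists of finitely supported random secrets $\xi_1,\dots,\xi_h$ and of oracles $A_1,\dots,A_h$ such that
\begin{enumerate}
\item $A_j$ is determined by $\xi_1,\dots,\xi_j$, and
\item $A_{h-1}$ and $A_h$ always lie in the domain of $\Phi$, and $\Phi(A_{h-1})\ne\Phi(A_h)$.
\end{enumerate}
For $j<h$ put
\[N_j=\{u: A_j(u)\ne A_{j'}(u)\text{ for some }j'>j\}.\]
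The instance is \emph{$\varepsilon$-unpredictable on $J\subseteq[n]$} if for every $j\in[h-2]$, every $w\in\{0,1\}^J$ and every value of the first $j$ secrets,
\[\Pr\big[\exists u\in N_{j+1}:u_J=w\ \big|\ \xi_1,\dots,\xi_j\big]\le\varepsilon.\]
\end{definition}

\begin{theorem}\label{thm:lift}
Let $J_1,\dots,J_q\subseteq[n]$ be sets, not necessarily distinct, such that each coordinate lies in at most $d$ of them. Suppose that $\Phi$ has a layered instance of depth $h$ that is $\varepsilon$-unpredictable on each $J_i$. If a program of amortized size $W$ computes $\Phi$ from degree-$(d+1)$ extensions, then
\[4hq\varepsilon W^2>1\qquad\text{or}\qquad q^{h-2}\le2W.\]
\end{theorem}
\begin{proof}
Draw the secrets. Then draw $\tA$ uniformly among the degree-$(d+1)$ extensions of $A_h$, independently for each field. We apply Lemma~\ref{lem:batch} with $\ell=h-1$.

Call a Boolean point $u$ \emph{free} of $Q$ if for every field $\F$ there is a polynomial $P_{u,\F}$ that has degree at most $d+1$ in each variable, agrees with $\delta_u$ on the cube, and vanishes on $Q_\F$. We say that
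\begin{itemize}
\item $Q$ reaches level $j$ if some $u\in N_j$ is not free of $Q$;
\item $Q$ is $(j,i)$-safe if $u_{J_i}\notin\Sp_{J_i}(Q)$ for every $u\in N_{j+1}$.
\end{itemize}
Both properties depend only on $Q$ and the secrets, and both behave as required in Section~\ref{sec:batch}.

Suppose that $Q$ does not reach level $j$. Consider the translation
\begin{equation}\label{eq:shift}
\tA_\F\ \longmapsto\ \tA_\F+\sum_{u\in N_j}\big(A_j(u)-A_h(u)\big)P_{u,\F}.
\end{equation}
Since $A_j$ and $A_h$ agree outside $N_j$, this is a bijection from the degree-$(d+1)$ extensions of $A_h$ to those of $A_j$. It preserves the answer to every query in $Q$.

\medskip\noindent\emph{Condition (a).}
Suppose that the queries of some run do not reach level $h-1$. Then \eqref{eq:shift} gives an extension of $A_{h-1}$ on which this run is unchanged. The run has the same output on both oracles, which contradicts $\Phi(A_{h-1})\ne\Phi(A_h)$.

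\medskip\noindent\emph{Condition (b).}
Let $Q_i$ be $(j,i)$-safe for each $i$. Fix $u\in N_{j+1}$ and a field $\F$. By safety, there is a multilinear polynomial $P_i$ in the variables $J_i$ that vanishes on $(Q_i)_\F$ and has $P_i(u_{J_i})=1$. The product
\[\delta_u\cdot P_1\cdots P_q\]
has degree at most $d+1$ in each variable, agrees with $\delta_u$ on the cube, and vanishes on every $(Q_i)_\F$. So every $u\in N_{j+1}$ is free of $Q_1\cup\dots\cup Q_q$.

\medskip\noindent\emph{Condition (c).}
Fix $v$ and $j\le h-2$. Let $\tA'$ be a uniformly random degree-$(d+1)$ extension of $A_j$, drawn with fresh randomness. Let $B'$ be the batch from $v$ when the answers come from $\tA'$, with the same stopping rule as for $B_j(v)$.

Condition on all the secrets, which fixes the stopping rule. The queries with listed answers in a record do not reach level $j$. By \eqref{eq:shift}, each record therefore has the same probability under $\tA$ and under $\tA'$. So $B'$ and $B_j(v)$ have the same conditional distribution, and it suffices to bound the probability that $B'$ is unsafe.

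Let $Q'$ be the set of the first $T$ queries on the path from $v$ under $\tA'$, or of all its queries if there are fewer. Then $B'\subseteq Q'$. The set $Q'$ depends only on $\tA'$, and given $\xi_1,\dots,\xi_j$, the extension $\tA'$ is independent of the later secrets.

Now condition on $\xi_1,\dots,\xi_j$ and $\tA'$. Each set $\Sp_{J_i}(Q')$ is then fixed, and has at most $T$ elements by Lemma~\ref{lem:span}. By unpredictability and a union bound, $Q'$ fails to be $(j,i)$-safe for some $i$ with probability at most $qT\varepsilon$. The same bound holds for its subset $B'$.

\medskip
So (c) holds with $\eta=2qW\varepsilon$. If $4hq\varepsilon W^2\le1$, then Lemma~\ref{lem:batch} gives $q^{h-2}\le2W$.
\end{proof}

\section{Composing Black-Box Polynomials}\label{sec:chain}

We encode an instance of $\Chain_{b,h}$ as one Boolean function $A(j,y,k)$, whose value is the $k$-th bit of $f_j(y)$. The indices $j\in[h]$ and $k\in[b]$ are written in binary. We call the $b$ coordinates of $y$ the \emph{pointer variables}. Put $z_0=0^b$ and $z_j=f_j(z_{j-1})$.

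To prove Theorem~\ref{thm:chain}, we may assume that $s\le b/8$. Put $W=2^s$ and $q=\lfloor b/4s\rfloor\ge2$. Choose disjoint sets $J_1,\dots,J_q$ of pointer variables, each of size $4s$. By Lemma~\ref{lem:machine}, it suffices to show that a program of amortized size $W$ for the problem satisfies $q^{h-2}\le2W$.

\subsection{Extensions of Degree Two}

\begin{proof}[Proof of Theorem~\ref{thm:chain}(i)]
Let $z_1,\dots,z_{h-1}$ be independent uniform strings, and let $z_h=10^{b-1}$. These are the secrets. In the oracle $A_j$, we set $f_i(z_{i-1})=z_i$ for $i\le j$, and all other values are zero. The answer is $1$ on $A_h$ and $0$ on $A_{h-1}$.

Every point of $N_{j+1}$ has one of $z_{j+1},\dots,z_{h-1}$ in its pointer variables. These strings are uniform given the first $j$ secrets. So the instance is $\varepsilon$-unpredictable on each $J_i$, with $\varepsilon=h2^{-4s}$.

Apply Theorem~\ref{thm:lift} with $d=1$. Since $4h^2q\le4h^2b\le2^s$, we have $4hq\varepsilon W^2\le2^{3s}2^{-4s}<1$. Hence $q^{h-2}\le2W$.
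\end{proof}

\subsection{The Multilinear Extension}

The multilinear extension is unique, so there is no randomness in the extension to hide behind. We make the functions themselves random instead.

\begin{proof}[Proof of Theorem~\ref{thm:chain}(ii)]
Let $A$ be a uniformly random Boolean function. In this proof, a \emph{test polynomial} is a multilinear polynomial in the pointer variables with coefficients in $\F_2$. It can be evaluated at a query over any field $\F_{2^e}$.

Let $\Sp'_i(Q)$ be the set of $w\in\{0,1\}^{J_i}$ at which every test polynomial in the variables $J_i$ that vanishes on $Q$ also vanishes. Vanishing at a point over $\F_{2^e}$ amounts to $e\le W$ linear conditions over $\F_2$. The proof of Lemma~\ref{lem:span} therefore gives $|\Sp'_i(Q)|\le W|Q|$.

We apply Lemma~\ref{lem:batch} with $\ell=h$, and say that
\begin{itemize}
\item $Q$ reaches level $j$ if no test polynomial $P$ vanishes on $Q$ and has $P(z_{j-1})=1$;
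\item $Q$ is $(j,i)$-safe if $(z_j)_{J_i}\notin\Sp'_i(Q)$.
\end{itemize}

Suppose that $Q$ does not reach level $j$, as witnessed by $P$, and let $k\in[b]$. Add $P$ modulo $2$ to the $k$-th output bit of $f_j$. In characteristic $2$, this adds $\delta_j\cdot P\cdot\delta_k$ to the multilinear extension, where $\delta_j$ and $\delta_k$ are the indicators in the two groups of index variables. The change preserves $f_1,\dots,f_{j-1}$ and all answers to $Q$, and it flips exactly the $k$-th bit of $z_j$.

Taking $j=h$ and $k=1$ proves condition (a), since otherwise a run would have the same output on two instances with different answers.

For condition (b), safety gives test polynomials $P_i$ in the variables $J_i$ that vanish on $Q_i$ and equal $1$ at $z_j$. The sets $J_i$ are disjoint, so $P_1\cdots P_q$ is a test polynomial. It shows that $Q_1\cup\dots\cup Q_q$ does not reach level $j+1$.

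For condition (c), condition on $f_1,\dots,f_{j-1}$. This fixes $z_{j-1}$, and hence the stopping rule of $B_j(v)$. Condition also on the record of $B_j(v)$. Then $A$ is uniform among the functions that agree with $f_1,\dots,f_{j-1}$ and with the listed answers. The changes described above are involutions of this set, and they flip the bits of $z_j$ one at a time. So $z_j$ is still uniform, while the batch is fixed. Thus (c) holds with
\[\eta=q\cdot WT\cdot2^{-4s}=2qW^22^{-4s}.\]
Finally, $2hW\eta=4hqW^32^{-4s}\le1$, because $4hq\le W=2^s$. Lemma~\ref{lem:batch} gives $q^{h-1}\le2W$.
\end{proof}

\section{Matroid Intersection}\label{sec:mi}

We now construct a layered instance of matroid intersection. The use of two nested matroids, built on the odd and the even suffixes of a hidden partition, is taken from~\cite{CCK}. We choose our own parameters and prove everything that we need.

\subsection{The Matroids}

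Let $r\ge4$, and put
\[\gamma=24r^3,\qquad\kappa=2r\gamma,\qquad\Delta=2\kappa,\qquad\theta=2r\Delta,\qquad m=2\theta+2\Delta.\]
Note that $m\le24r^2\gamma$. The ground set $E$ has $rm\le576r^6$ elements. Let $E_1,\dots,E_r$ be a uniformly random partition of $E$ into parts of size $m$. For $X\subseteq E$ write $x_i=|X\cap E_i|$, and define
\[e_t(X)=\sum_{i=t}^r(x_i-\theta)-\kappa\qquad(t\in[r]).\]

For $S\subseteq[r]$, let $M[S]$ be the matroid whose independent sets are the $X$ with $e_t(X)\le0$ for all $t\in S$. These are capacity constraints on a chain of sets, so $M[S]$ is a nested matroid. Nested matroids are transversal, so $M[S]$ and its dual are linear over every sufficiently large field. The rank function is
\[\rk_{M[S]}(X)=|X|-g_S(X),\qquad g_S(X)=\max\Big(0,\ \max_{t\in S}e_t(X)\Big).\]
Indeed, at least $g_S(X)$ elements must be removed to make $X$ independent. Removing that many, starting from the parts of highest index, is enough.

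Let $h=r-1$, and take $\xi_j=E_j$ as the secrets. For $j\le r-2$, let $S_1^j$ and $S_2^j$ be the sets of odd and of even numbers in $[j+1]$. For the last layer, add $r$ to both sets:
\[S_1^{r-1}=S_1^{r-2}\cup\{r\},\qquad S_2^{r-1}=S_2^{r-2}\cup\{r\}.\]
Let $A_j$ be the rank oracle of the pair $\big(M[S_1^j],\,M[S_2^j]^*\big)$. The function $e_t$ depends only on $E_1,\dots,E_{t-1}$, so $A_j$ is determined by the first $j$ secrets.

Put $\rho=(r-1)(m-\theta)-\kappa$. In every layer $g_{S_2^j}(E)=e_2(E)=\rho$.

\begin{lemma}\label{lem:gap}
The pair in $A_{h-1}$ has a common independent set of size $\rho$, and the pair in $A_h$ does not.
\end{lemma}
\begin{proof}
By the two formulas in Section~\ref{sec:prelim}, the largest common independent set in layer $j$ has size $\rho+\min_X\phi_j(X)$, where
\[\phi_j(X)=|X|-g_{S_1^j}(X)-g_{S_2^j}(X).\]
In the last layer both sets contain $r$, so
\[\phi_h(E_r)\le m-2(m-\theta-\kappa)=2\kappa-2\Delta<0.\]

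It remains to show that $\phi_{h-1}(X)\ge0$ for every $X$. If one of the two subtracted terms is zero, this holds because ranks are nonnegative. Otherwise the two terms are $e_t(X)$ and $e_{t'}(X)$ for indices of different parity, say $t<t'$. Using $|X|\ge\sum_{i\ge t}x_i$ and $x_i-\theta\le\theta+2\Delta$, we get
\[\phi_{h-1}(X)\ge(r-t+1)\theta-(r-t'+1)(\theta+2\Delta)\ge\theta-2r\Delta=0.\qedhere\]
\end{proof}

\subsection{Hiding the Later Layers}

\begin{lemma}\label{lem:hide}
The instance is $\varepsilon$-unpredictable on the set of all oracle coordinates, with $\varepsilon=2re^{-2r}$.
\end{lemma}
\begin{proof}
Fix $j\le h-2$, the parts $E_1,\dots,E_j$, and a Boolean query $(a,Y,k)$. Put $X=Y$ if $a=1$, and $X=E\setminus Y$ if $a=2$. In every layer $j'$, the answer to the query is the same function of $g_{S_a^{j'}}(X)$.

Each remaining part is a uniformly random $m$-subset of the remaining elements. So $x_{j+1},\dots,x_r$ have a common mean $\mu$. By Hoeffding's inequality for sampling without replacement~\cite{Hoe},
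\[\Pr\big[|x_i-\mu|>\gamma\big]\le2\exp(-2\gamma^2/m)\le2e^{-2r}.\]
Except with probability $2re^{-2r}$, all of these counts are therefore within $\gamma$ of $\mu$. Assume that they are.

The set $S_a^{j+1}$ contains an index $t_0\in\{j+1,j+2\}$, and the later layers add only indices $t\ge j+3$. For each such $t$ there are two cases.
\begin{enumerate}
\item If $\mu\ge\theta+\gamma$, then $x_i\ge\theta$ for all $i>j$. Hence $e_t(X)\le e_{t_0}(X)$.
\item If $\mu<\theta+\gamma$, then $x_i-\theta<2\gamma$ for all $i>j$. Hence $e_t(X)\le2r\gamma-\kappa=0$.
\end{enumerate}
In both cases the new indices do not change the maximum that defines $g$. So the query is not in $N_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mi}]
Apply Theorem~\ref{thm:lift} with $q=d=2$, taking both $J_1$ and $J_2$ to be the set of all coordinates. Lemmas~\ref{lem:gap} and~\ref{lem:hide} supply its hypotheses. A program of amortized size $W$ that solves the problem from degree-$3$ extensions must satisfy
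\[W\ge\min\Big(\frac{e^r}{4r},\ 2^{r-4}\Big)=2^{r-4}.\]
By Lemma~\ref{lem:machine}, the work space is at least $r-4$.

For a given large $n$, take the largest $r$ with $576r^6\le n$, and fill up the ground set with elements that are loops in both matroids. This changes neither lemma. We obtain work space $\Omega(n^{1/6})$.
\end{proof}

\section{Conclusion and Open Problems}

A catalytic machine can use an intermediate result without ever holding it, but only by recomputing it several times. We have shown that this recomputation is unavoidable for black-box polynomials, and that the interpolation of Cook and Mertz pays the right price for it. A proof that $\NC^2\subseteq\CL$ must therefore use more about $\NC^1$ functions than their degree, and a catalytic algorithm for matroid intersection must use more than ranks. We leave three questions.
\begin{enumerate}
\item What is the exact catalytic work space of matroid intersection with rank oracles? Our lower bound is $\Omega(n^{1/6})$, and there is no reason to expect that the exponent is tight.
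\item Does Theorem~\ref{thm:chain} hold for randomized catalytic machines, or for machines that may keep several partly written queries at once?
\item Can iterated matrix multiplication be computed catalytically with a constant number of accesses to its input? Our bound does not apply to this explicit polynomial, and a positive answer would get around the barrier.
\end{enumerate}

\appendix
\section{Appendix}

We first check that the algorithm of~\cite{CM} runs in our model.

\begin{lemma}[Cook and Mertz]
For every constant $D$, the problem $\Chain_{b,h}$ can be solved from any degree-$D$ extension with work space $O(h\log b)$ and $O(hb\log b)$ catalytic bits.
\end{lemma}
\begin{proof}
Let $\F$ be the smallest field of characteristic $2$ with $|\F|-1>Db$. Let $\widetilde f_j\colon\F^b\to\F^b$ be the map $y\mapsto(\tA_\F(j,y,k))_{k\in[b]}$. Its coordinates have total degree at most $Db$. The sum $\sum_{\lambda\in\F^*}\lambda^e$ is $1$ for $e=0$ and is $0$ for $0<e<|\F|-1$. Hence, for all $y,z\in\F^b$,
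\[\sum_{\lambda\in\F^*}\widetilde f_j(\lambda y+z)=\widetilde f_j(z).\]

Read the catalytic tape as registers $R_1,\dots,R_h\in\F^b$. We define procedures $U_j$ whose only net effect is to add $z_j$ to $R_j$. In characteristic $2$, each of them is its own inverse.

The procedure $U_1$ adds $\widetilde f_1(z_0)$ to $R_1$. For $j>1$, the procedure $U_j$ does the following for each $\lambda\in\F^*$:
\begin{enumerate}
\item multiply $R_{j-1}$ by $\lambda$, and run $U_{j-1}$;
\item add $\widetilde f_j(R_{j-1})$ to $R_j$, one bit at a time;
\item run $U_{j-1}$, and divide $R_{j-1}$ by $\lambda$.
\end{enumerate}
The identity above shows that $U_j$ is correct. Each level of the recursion stores only $\lambda$ and its current step.

Finally, compare the first coordinate of $R_h$ before and after running $U_h$. This gives the answer, and a second run of $U_h$ restores the tape.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
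Let $h=\lceil\log b\rceil$, and let $n(b)$ be the length of a query in the encoding of $\Chain_{b,h}$. This length is strictly increasing in $b$. For an oracle $A$, let $L_A$ contain $1^b$ exactly when the instance stored at length $n(b)$ has answer $1$. The language $L_A$ is computed by uniform circuits with $h$ layers of $b$ oracle gates each. So it lies in $(\NC^2)^A$ and in $\PP^A$.

Enumerate the oracle machines together with bounds $s=O(\log b)$ and $c=\mathrm{poly}(b)$, which we enforce on every computation. We fix $A$ and $\tA$ in stages, so that finitely many lengths are fixed after each stage.

For the next machine, choose $b$ so large that length $n(b)$ is not yet fixed and both alternatives of Theorem~\ref{thm:chain} fail. Here we first increase $s$ to at least $\log(4h^2b)$. Such a $b$ exists, because $s=O(\log b)$ while
\[(h-2)\log\lfloor b/4s\rfloor=(1-o(1))\log^2b.\]

Provisionally set the oracle and its extension to zero at all other unfixed lengths. On input $1^b$, the machine is then an algorithm whose only unknown oracle is the one at length $n(b)$. By Theorem~\ref{thm:chain}(i), there are an instance, a degree-$2$ extension and an initial catalytic tape on which the machine gives the wrong answer, fails to halt, or fails to restore the tape.

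Adopt this instance and this extension. The failing computation has finitely many configurations with an empty query tape, so it makes finitely many distinct queries. Fix all lengths up to the largest of $n(b)$ and the lengths that it queries.

In the limit every machine fails on some input, and so $L_A\notin\CL^{\tA}$.
\end{proof}

\end{document}
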